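\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introq}[introthm]{Question}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MA}{\mathrm{MA}}
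\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\Bext}{\mathrm{Bext}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hT}{\widehat T}
\newcommand{\rs}{{\restriction}}
\newcommand{\step}[2]{\begin{enumerate}[leftmargin=2.6em]\item[$(*_{#1})$] #2\end{enumerate}}
\newcommand{\why}[1]{\noindent Why $(*_{#1})$?}

\begin{document}

\begin{abstract}
We study the two classes of Butler groups of infinite rank, the $B_1$-groups and the $B_2$-groups, and the way their relationship depends on the continuum. We obtain three results.

1. It is independent of $\ZFC$ whether every countable pure subgroup of a $B_1$-group is a $B_1$-group. Under $\CH$ this holds for groups of every cardinality. Under $\PFA$, or after adding $\aleph_2$ Cohen reals, $\prod_p\Z_{(p)}$ is a $B_1$-group, although it has a pure subgroup of rank two which is not Butler.

2. If $2^{\pp}<2^{\cc}$, or if $\MA_{\aleph_2}$ holds, then some pure subgroup of corank one in a completely decomposable group is a $B_1$-group and not a $B_2$-group.

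3. It is consistent with $2^{\aleph_0}=\aleph_2$ that every $B_1$-group of cardinality at most $\aleph_2$ is a $B_2$-group. Hence the equality of the two classes at $\aleph_2$ is independent of $\ZFC+2^{\aleph_0}=\aleph_2$.
\end{abstract}

\title{Butler groups and the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Butler}, Butler studied the pure subgroups of completely decomposable abelian groups of finite rank, which now carry his name. Bican and Salce \cite{BS} extended the notion to infinite rank in two ways. The first is homological: a torsion-free group $G$ is a \emph{$B_1$-group} if $\Bext^1(G,T)=0$ for every torsion group $T$, that is, if all balanced extensions of torsion groups by $G$ split. The second is structural: $G$ is a \emph{$B_2$-group} if it is built along a continuous chain of pure subgroups by adding one Butler group of finite rank at a time. Every $B_2$-group is a $B_1$-group, and the converse is the first of the three main problems of the subject listed in \cite{MS}.

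\smallskip
Dugas, Hill and Rangaswamy \cite{DHR} proved the converse in $\ZFC$ for groups of cardinality at most $\aleph_1$, and under $\CH$ for groups of cardinality at most $\aleph_\omega$. Fuchs and Magidor \cite{FM} proved it for all groups under $V=L$. In the other direction, Shelah and Str\"ungmann \cite{SS} obtained a $B_1$-group which is not a $B_2$-group by adding at least $\aleph_4$ Cohen reals to a model of $\GCH$. These results do not say whether a $B_1$-group must resemble a $B_2$-group at least locally, nor what happens at $\aleph_2$ when $\CH$ fails. We settle both matters here.

\subsection{Countable subgroups of \texorpdfstring{$B_1$}{B1}-groups}

A torsion-free group is \emph{finitely Butler} if its pure subgroups of finite rank are Butler groups. All $B_2$-groups have this property, and for countable groups it is equivalent to being a $B_1$-group \cite{BS}. Thus the two forms of the following question are equivalent.

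\begin{introq}[cf.\ \cite{DHR,Bican}]\label{q:main}
Is every countable pure subgroup of a $B_1$-group again a $B_1$-group? Is every $B_1$-group finitely Butler?
\end{introq}

The answer is positive in the cases above where the two classes agree. Bican \cite{Bican} gave a positive answer for continuous unions of pure subgroups with countable typesets. The group of \cite{SS} is finitely Butler (cf.\ Lemma~\ref{lem:GA}), so it is not a counterexample. In Section~\ref{sec:countable} we show that $\ZFC$ does not decide Question~\ref{q:main}.

\begin{introthm}[Theorems~\ref{thm:CH} and~\ref{thm:product}]\label{intro:countable}\
\begin{enumerate}[(1), leftmargin=*]
\item Under $\CH$, every countable pure subgroup of a $B_1$-group, of any cardinality, is a $B_1$-group.
\item Assume $\OCA+\MA_{\aleph_1}$ (for instance $\PFA$), or that the universe is obtained from any model of $\ZFC$ by adding at least $\aleph_2$ Cohen reals. Then $\prod_p\Z_{(p)}$ is a $B_1$-group which is not finitely Butler. Moreover, a countable torsion-free group embeds purely in a $B_1$-group if and only if all its localizations are completely decomposable.
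\end{enumerate}
\end{introthm}

The proof translates balanced extensions into homomorphisms to the reduced product $\prod_pT_p/\bigoplus_pT_p$. Such a homomorphism is a solution of a family of linear congruences, each of which may fail at finitely many primes. For item (2) we then use a rigidity theorem of De Bondt, Farah and Vignati \cite{DFV} and, in the Cohen extension, an argument modelled on that of Kamo \cite{Kamo}.

\subsection{Subgroups of completely decomposable groups}

Our second result derives the failure of $B_1=B_2$ from an inequality between cardinals. As usual, $\cc=2^{\aleph_0}$ and $\pp$ is the pseudo-intersection number.

\begin{introthm}[Theorem~\ref{thm:corank}]\label{intro:corank}
If $2^{\pp}<2^{\cc}$, then there is a $B_1$-group of cardinality $\cc$ which is not a $B_2$-group. If $\MA_{\aleph_2}$ holds, then there is one of cardinality $\aleph_2$. In both cases the group is a pure subgroup of corank one in a completely decomposable group.
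\end{introthm}

The inequality holds whenever $\pp=\aleph_1$ and $2^{\aleph_1}=\cc$, as in the standard Cohen, random, Sacks, Laver and Miller models. In particular the bound $\aleph_1$ in the $\ZFC$ theorem of \cite{DHR} is optimal.

\subsection{A positive result without \texorpdfstring{$\CH$}{CH}}

Dugas and Thom\'e \cite{DT} showed that the failure of $\CH$ always yields a torsion-free $G$ and a torsion $T$ with $\Bext^2(G,T)\neq0$. In view of this and of Theorem~\ref{intro:corank}, one might expect that it also yields a $B_1$-group of cardinality at most $\cc$ which is not a $B_2$-group. This is not so.

\begin{introthm}[Theorem~\ref{thm:model}]\label{intro:model}
Every model of $\GCH$ has a ccc extension in which $2^{\aleph_0}=\aleph_2$ and every $B_1$-group of cardinality at most $\aleph_2$ is a $B_2$-group.
\end{introthm}

The forcing follows the plan used by Laver \cite{Laver} and by Baumgartner, Frankiewicz and Zbierski \cite{BFZ} to embed large structures into reduced powers: a recursion of length $\omega_2$ never meets a gap if each of its steps is generic. In our setting the constraint imposed at one step is itself given by a new real, and most of the work goes into the chain condition.

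\begin{introcor}
The statement ``every $B_1$-group of cardinality $\aleph_2$ is a $B_2$-group'' is independent of $\ZFC+2^{\aleph_0}=\aleph_2$.
\end{introcor}

Theorem~\ref{intro:model} says nothing about larger groups. We do not know whether the two classes can agree in all cardinalities when $\CH$ fails (Question~\ref{q:end}).

\section{Preliminaries}

\subsection{Butler groups}

In this subsection we collect the definitions and the published results on Butler groups that we use. All groups are abelian.

\begin{notation}\label{not:basic}\
\begin{enumerate}[(1), leftmargin=*]
\item $\Pi$ is the set of primes, and $p$ ranges over $\Pi$. ``Almost all'' means ``all but finitely many''.
\item In a torsion-free group $G$, we write $h_p(g)$ for the $p$-height of $g$ and $\langle X\rangle_*$ for the pure subgroup generated by $X$. We put $G_{(p)}=G\otimes\Z_{(p)}$.
\item For a reduced torsion group $T=\bigoplus_pT_p$ we put $\hT=\prod_pT_p$, and we adopt the convention $p^\infty T_p=0$. Note that $\hT/T$ is torsion-free.
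\item For a cardinal $\kappa$ we put $P_\kappa=\prod_p\Z_{(p)}^{(\kappa)}$. If $g\in P_\kappa$, then $h_p(g)$ is the height of $g(p)$ in the free module $\Z_{(p)}^{(\kappa)}$. It is infinite exactly when $g(p)=0$.
\end{enumerate}
\end{notation}

\begin{definition}[\cite{BS}]
Let $G$ be torsion-free.
\begin{enumerate}[(1), leftmargin=*]
\item An exact sequence $0\to T\to E\to G\to0$ is \emph{balanced} if the inclusion of each pure rank one subgroup of $G$ lifts to $E$.
\item $G$ is a \emph{$B_1$-group} if every such balanced sequence with $T$ torsion splits.
\item $G$ is a \emph{$B_2$-group} if it is the union of a continuous well-ordered chain of pure subgroups $G_\alpha$, with $G_0=0$ and $G_{\alpha+1}=G_\alpha+B_\alpha$ for Butler groups $B_\alpha$ of finite rank.
\end{enumerate}
\end{definition}

The class of $B_1$-groups is closed under direct summands and finite direct sums, and it contains the torsion-free divisible groups.

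\begin{definition}[\cite{AH,Fuchs,MS}]\label{def:decent}
Let $H$ be a pure subgroup of a torsion-free group $G$.
\begin{enumerate}[(1), leftmargin=*]
\item $H$ is \emph{decent} if every finite subset of $G$ lies in a pure subgroup of the form $H+R_1+\dots+R_k$, with each $R_i$ of rank one.
\item $H$ is \emph{$\aleph_0$-prebalanced} if for each $g\in G\setminus H$ there is a countable set $Y\subseteq\{ag-f\mid 0\neq a\in\Z,\ f\in H\}$ with the following property: for every $f\in H$, the type of $g-f$ is at most the join of the types of finitely many elements of $Y$.
\item An \emph{$\aleph_0$-prebalanced chain} for $G$ is a continuous well-ordered chain of $\aleph_0$-prebalanced subgroups, from $0$ to $G$, with factors of rank one.
\end{enumerate}
\end{definition}

\begin{fact}\label{fact:butler}\
\begin{enumerate}[(1), leftmargin=*]
\item \cite{Butler} A Butler group of finite rank has finite typeset.
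\item \cite{BS} Every $B_2$-group is a finitely Butler $B_1$-group. For countable torsion-free groups, the properties $B_1$, $B_2$ and finitely Butler are equivalent.
\item \cite{AH,FM} Every $B_2$-group $G$ has a family of decent subgroups, closed under unions of chains, such that each countable subset of $G$ lies in a countable member of the family.
\item \cite{Fuchs} A $B_1$-group with an $\aleph_0$-prebalanced chain is a $B_2$-group.
\item \cite{Griffith,EF} If $L$ is a torsion-free $\Z_{(p)}$-module and $\mathrm{Ext}^1(L,U)=0$ for all torsion $\Z_{(p)}$-modules $U$, then $L$ is free.
\end{enumerate}
\end{fact}

We call a torsion-free group $G$ \emph{locally completely decomposable} if each $G_{(p)}$ is the direct sum of a divisible module and a free $\Z_{(p)}$-module. The next lemma is known (cf.\ \cite{BS}), and we include its short proof.

\begin{lemma}\label{lem:local}
Every $B_1$-group $G$ is locally completely decomposable.
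\end{lemma}
\begin{proof}
Write $G_{(p)}=D\oplus L$, with $D$ divisible and $L$ reduced. Let $0\to U\to E\to L\to0$ be an exact sequence of $\Z_{(p)}$-modules with $U$ torsion. Rank one submodules of $L$ are free, so the pullback of this sequence along $G\to L$ is balanced, and hence splits. Thus $G\to L$ lifts to $E$. Localizing the lift and restricting it to $L$ splits the sequence. Now apply Fact~\ref{fact:butler}(5).
\end{proof}

\begin{remark}\label{rem:local}\
\begin{enumerate}[(1), leftmargin=*]
\item Each $P_\kappa$ is locally completely decomposable, since the product of the factors at primes other than $p$ is $p$-divisible. The property passes to pure subgroups, since submodules of free $\Z_{(p)}$-modules are free.
\item Let $G$ be locally completely decomposable and $\kappa\geq|G|$. Projecting each $G_{(p)}$ onto its free part gives a homomorphism $G\to P_\kappa$ which preserves all heights. If $G$ is reduced, it is a pure embedding.
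\end{enumerate}
\end{remark}

\subsection{Coherent families}

We write $=^*$ and $\subseteq^*$ for equality and inclusion modulo finite sets. By $\OCA$ we mean Todor\v cevi\'c's Open Colouring Axiom.

\begin{definition}
Let $\mathcal A$ be a family of subsets of a countable set $X$. A \emph{coherent family on $\mathcal A$} is a family $(f_A\mid A\in\mathcal A)$ of functions such that $\mathrm{dom}(f_A)=A$ and $f_A\rs(A\cap B)=^*f_B\rs(A\cap B)$ for all $A,B\in\mathcal A$. It is \emph{trivial} if some function $f$ on $X$ satisfies $f\rs A=^*f_A$ for all $A\in\mathcal A$.
\end{definition}

We put no restriction on the values of the $f_A$, because the definition of a $B_1$-group involves torsion groups of every size.

\begin{fact}\label{fact:OCA}
Assume $\OCA+\MA_{\aleph_1}$.
\begin{enumerate}[(1), leftmargin=*]
\item \cite[Chapter~8]{Todorcevic} (see also \cite{DSV}) Every $\{0,1\}$-valued coherent family on the sets $\{(k,j)\in\omega\times\omega\mid j\leq b(k)\}$, $b\in\omega^\omega$, is trivial.
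\item \cite[Theorem~7]{DFV} Let $M$ be a countably infinite set and $\Phi$ a permutation of $M^\omega/{=^*}$. Suppose that $a\rs S=^*b\rs S$ implies $\Phi(a)\rs S=^*\Phi(b)\rs S$, for all $a,b$ and all $S\subseteq\omega$. Then there are $f:\omega\to\omega$ and $e_k:M\to M$ such that $\Phi$ is induced by $a\mapsto(e_k(a(f(k))))_{k<\omega}$.
\end{enumerate}
\end{fact}

\section{Balanced extensions and cocycles}

In this section we restate the $B_1$ property as a lifting property (Lemma~\ref{lem:lift}). We then prove a finite extension lemma at a single prime (Lemma~\ref{lem:extend}), on which both of our positive results rest. Throughout, $T$ is a reduced torsion group.

\begin{definition}
Let $G$ be torsion-free. A homomorphism $\varphi:G\to\hT/T$ is \emph{admissible} if, whenever $g\in G$ and $x\in\varphi(g)$, we have $x(p)\in p^{h_p(g)}T_p$ for almost all $p$. A \emph{lift} of $\varphi$ is a homomorphism $\theta:G\to\hT$ with $\theta(g)\in\varphi(g)$ for all $g$.
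\end{definition}

\begin{lemma}\label{lem:lift}
Let $G$ be locally completely decomposable. The following are equivalent:
\begin{enumerate}[(1), leftmargin=*]
\item $G$ is a $B_1$-group;
\item for every reduced torsion group $T$, every admissible $\varphi:G\to\hT/T$ has a lift.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1) and let $\varphi$ be admissible. The group $E=\{(g,x)\in G\times\hT\mid x\in\varphi(g)\}$ is an extension of $T$ by $G$, and a splitting of it is a lift of $\varphi$. So it suffices to show that it is balanced. Let $R=\langle g\rangle_*$ with $g\neq0$. Choose $x\in\varphi(g)$ with $x(p)\in p^{h_p(g)}T_p$ for all $p$. For each $p$ there is a homomorphism $R\to T_p$ sending $g$ to $x(p)$. Together these lift $\varphi\rs R$, because $R/\Z g$ is torsion and $\hT/T$ is torsion-free.

Assume (2) and let $0\to T\to E\xrightarrow{\pi}G\to0$ be balanced, with $T$ torsion. Divisible groups are injective, so we may assume that $T$ is reduced. Each $G_{(p)}$ is a direct sum of localizations of pure rank one subgroups of $G$, so the sequence splits after localization at $p$. Hence the projection $T\to T_p$ extends to $r_p:E\to T_p$. The map $r=(r_p)_p:E\to\hT$ is the identity on $T$ and induces $\varphi:G\to\hT/T$.

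If $j:\langle g\rangle_*\to E$ lifts the inclusion, then $rj(g)\in\varphi(g)$ and $r_pj(g)\in p^{h_p(g)}T_p$ for every $p$. (When $h_p(g)=\infty$, the image of $r_pj$ is divisible, hence zero.) Thus $\varphi$ is admissible. If $\theta$ is a lift of $\varphi$, then $r-\theta\pi$ is a retraction of $E$ onto $T$.
\end{proof}

The next notion is a version, with heights, of a Freiman homomorphism.

\begin{definition}\label{def:good}
Fix a cardinal $\kappa$.
\begin{enumerate}[(1), leftmargin=*]
\item A finite set $\Psi\subseteq\Z_{(p)}^{(\kappa)}\times T_p$ is \emph{$N$-good} if, for all $(v_i,t_i)\in\Psi$ and all integers $a_i$ with $\sum_i|a_i|\leq N$,
\[
\textstyle\sum_ia_it_i\in p^{h}T_p,\qquad\text{where }h=h_p\big(\sum_ia_iv_i\big).
\]
\item Let $(g_i,x_i)_{i\in I}$ be a family in $P_\kappa\times\hT$. For finite $F\subseteq I$ we write
\[
F(p)=\{(g_i(p),x_i(p))\mid i\in F\}.
\]
The family is a \emph{cocycle} if, for every finite $F$ and every $N$, the set $F(p)$ is $N$-good for almost all $p$.
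\end{enumerate}
\end{definition}

\begin{remark}\label{rem:cocycle}
Allowing repeated pairs in \ref{def:good}(1) makes no difference. Hence a family is a cocycle if and only if, for each finitely supported integer vector $(a_i)$, we have $\sum a_ix_i(p)\in p^{h_p(\sum a_ig_i)}T_p$ for almost all $p$. In particular, if the $g_i$ of a cocycle enumerate a pure subgroup $G$ of $P_\kappa$, possibly with repetitions, then $g_i\mapsto x_i+T$ is a well-defined admissible homomorphism on $G$.
\end{remark}

\begin{lemma}\label{lem:extend}
Let $2\leq N<p$, let $\Psi=\{(v_i,t_i)\mid i<k\}$ be $N^2$-good, and let $v\in\Z_{(p)}^{(\kappa)}$. Put
\[
\textstyle m=\max\big\{h_p(av+\sum_ia_iv_i)\ \big|\ a\neq0,\ |a|+\sum_i|a_i|\leq N\big\}\in\omega\cup\{\infty\}.
\]
Then there is $t\in T_p$ such that $\Psi\cup\{(v,t')\}$ is $N$-good for every $t'\in t+p^mT_p$.
\end{lemma}
\begin{proof}
Let the maximum be attained at $(c,(c_i)_i)$. Since $0<|c|<p$, there is $t$ with $ct+\sum c_it_i=0$. Consider any $(a,(a_i)_i)$ as in the definition of $m$, and let $h=h_p(av+\sum a_iv_i)\leq m$. Put $b_i=ca_i-ac_i$. Then
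\[
\textstyle\sum|b_i|\leq|c|(N-|a|)+|a|(N-|c|)\leq N^2,
\]
and $\sum b_iv_i=c(av+\sum a_iv_i)-a(cv+\sum c_iv_i)$ has height at least $h$. Therefore
\[
\textstyle c\,(at+\sum a_it_i)=\sum b_it_i\in p^hT_p.
\]
As $c$ is prime to $p$, we get $at+\sum a_it_i\in p^hT_p$. This remains true for $t'$, since $p^mT_p\subseteq p^hT_p$. Combinations with $a=0$ are covered by the hypothesis.
\end{proof}

\section{Countable subgroups of \texorpdfstring{$B_1$}{B1}-groups}\label{sec:countable}

In this section we answer Question~\ref{q:main}. We first treat $\CH$. We then isolate a uniformization principle and show that it makes $P_\omega$ a $B_1$-group.

\subsection{The continuum hypothesis}

The idea is to extend a cocycle from the countable subgroup to $P_\omega$ and pull it back to the ambient group, whose cardinality then plays no role.

\begin{theorem}\label{thm:CH}
Assume $\CH$. If $G$ is a $B_1$-group and $H$ is a countable pure subgroup of $G$, then $H$ is a $B_1$-group. In particular, $G$ is finitely Butler.
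\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local} and Remark~\ref{rem:local}, both groups are locally completely decomposable. Let $\varphi:H\to\hT/T$ be admissible. By Lemma~\ref{lem:lift} it suffices to lift $\varphi$.
\step{1}{There is $\pi:G\to P_\omega$ which preserves the heights of all elements of $H$.}
\why{1} Take a height-preserving map $G\to P_\kappa$. Project onto a countably infinite set of coordinates which supports the image of $H$ at every prime.
\step{2}{If $(g_i,x_i)_{i\in I}$ is a countable cocycle in $P_\omega\times\hT$ and $g\in P_\omega$, then there is $x$ such that adding $(g,x)$ gives a cocycle.}
\why{2} Write $I$ as an increasing union of finite sets $F_k$, $k\geq2$. Choose increasing $n_k>k$ such that $F_k(p)$ is $k^2$-good for all $p\geq n_k$. For $n_k\leq p<n_{k+1}$, use Lemma~\ref{lem:extend} to choose $x(p)$ with $F_k(p)\cup\{(g(p),x(p))\}$ $k$-good. Put $x(p)=0$ for $p<n_2$.
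\step{3}{There is an admissible $\psi:P_\omega\to\hT/T$ with $\psi\pi\rs H=\varphi$.}
\why{3} Choose $x_f\in\varphi(f)$ for $f\in H$. By $(*_1)$, the family $(\pi(f),x_f)_{f\in H}$ is a cocycle. Since $|P_\omega|=\aleph_1$, we can use $(*_2)$ to add all elements of $P_\omega$ to it in $\omega_1$ steps. Then apply Remark~\ref{rem:cocycle}.

\smallskip\noindent
Homomorphisms do not lower heights, so $\psi\pi$ is admissible. It has a lift because $G$ is a $B_1$-group, and the restriction of this lift to $H$ lifts $\varphi$. The last assertion follows from Fact~\ref{fact:butler}(2).
\end{proof}

\subsection{A uniformization principle}

\begin{definition}\label{def:U}
We write $(\mathrm U)$ for the following statement. Let $(x^c\mid c\in\omega^\omega)$ be a family of functions with domain $\omega$ and arbitrary values, such that for all $c,d\in\omega^\omega$:
\begin{equation}\label{eq:coh}
x^c(k)=x^d(k)\ \text{ for almost all $k$ with }c(k)=d(k).
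\end{equation}
Then there is a function $\theta$ on $\omega\times\omega$ such that, for every $c$, we have $x^c(k)=\theta(k,c(k))$ for almost all $k$.
\end{definition}

The next proof adapts the argument by which Kamo \cite{Kamo} trivialized coherent families in the Cohen model.

\begin{proposition}\label{prop:cohen}
$(\mathrm U)$ holds after adding $\kappa\geq\aleph_2$ Cohen reals to any model $V$ of $\ZFC$.
\end{proposition}
\begin{proof}
Let $c_\alpha\in\omega^\omega$, $\alpha<\kappa$, be the Cohen reals, and write $V[S]$ for $V[(c_\alpha)_{\alpha\in S}]$. Let $(x^c)_c$ satisfy \eqref{eq:coh}. We may assume that its values are ordinals. By the countable chain condition there is a sequence $(S_\alpha)_{\alpha<\kappa}\in V$ of countable sets with $\alpha\in S_\alpha$ and $x^{c_\alpha}\in V[S_\alpha]$.

Some subset of $\kappa$ of size $\aleph_2$ is closed under $\alpha\mapsto S_\alpha$, and after reindexing it is $\omega_2$. In $V$, apply Fodor's lemma to $\alpha\mapsto\sup(S_\alpha\cap\alpha)$ on the ordinals of cofinality $\omega_1$, and thin out. This gives $\gamma<\omega_2$ and an uncountable $E\subseteq\omega_2\setminus\gamma$ such that the sets $S_\alpha\setminus\gamma$, $\alpha\in E$, are pairwise disjoint.
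\step{1}{For $\alpha\in E$ there is $\theta_\alpha\in V[\gamma]$ with $x^{c_\alpha}(k)=\theta_\alpha(k,c_\alpha(k))$ for almost all $k$.}
\why{1} Pick $\beta\in E\setminus\{\alpha\}$. Over $V[\gamma]$, consider the product of the Cohen forcings on $S_\alpha\setminus\gamma$ and on $S_\beta\setminus\gamma$. The functions $x^{c_\alpha}$ and $x^{c_\beta}$ have names in the first and the second factor respectively. There are $m$ and a condition $(r,r')$ in the generic filter forcing that they agree at every $k\geq m$ with $c_\alpha(k)=c_\beta(k)$. We may assume that $(r,r')$ says nothing about $c_\alpha(k)$ or $c_\beta(k)$ for $k\geq m$.

For $k\geq m$ and $i<\omega$, choose in $V[\gamma]$ an extension of $r'$ which forces $c_\beta(k)=i$ and decides $x^{c_\beta}(k)$. Call this value $\theta_\alpha(k,i)$. Every extension of $r$ forcing $c_\alpha(k)=i$ must then force $x^{c_\alpha}(k)=\theta_\alpha(k,i)$.
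\step{2}{For $\alpha,\beta\in E$ we have $\theta_\alpha(k,\cdot)=\theta_\beta(k,\cdot)$ for almost all $k$.}
\why{2} Otherwise there is $c\in V[\gamma]$ with $\theta_\alpha(k,c(k))\neq\theta_\beta(k,c(k))$ for infinitely many $k$. By genericity, $c_\alpha(k)=c_\beta(k)=c(k)$ for infinitely many of these $k$. This contradicts $(*_1)$ and \eqref{eq:coh}.
\step{3}{For every $c$ there is $\alpha\in E$ with $x^c(k)=\theta_\alpha(k,c(k))$ for almost all $k$.}
\why{3} Take a countable $S\in V$ with $c,x^c\in V[S]$, and take $\alpha\in E\setminus S$. The set of exceptional $k$ lies in $V[\gamma\cup S]$, over which $c_\alpha$ is a Cohen real. If this set were infinite, $c_\alpha$ would agree with $c$ on an infinite part of it. This again contradicts $(*_1)$ and \eqref{eq:coh}.

\smallskip\noindent
By $(*_2)$ and $(*_3)$, any $\theta_\alpha$ with $\alpha\in E$ is as required.
\end{proof}

\begin{proposition}\label{prop:OCA}
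$\OCA+\MA_{\aleph_1}$ implies $(\mathrm U)$.
\end{proposition}
\begin{proof}
Let $(x^c)_c$ satisfy \eqref{eq:coh}.
\step{1}{The conclusion of $(\mathrm U)$ holds if all values lie in a countable set.}
\why{1} We may assume that the values are integers. With $M=\omega\times\Z$, the map $(c,a)\mapsto(c,a+x^c)$ induces a permutation $\Phi$ as in Fact~\ref{fact:OCA}(2). Let $f$ and $e_k$ be given by that fact. If $f(k)\neq k$ infinitely often, there is an infinite $Y$ with $f[Y]\cap Y=\emptyset$. Two inputs that differ only on $Y$ would then have images that almost agree on $Y$. This is impossible, as $\Phi$ preserves the first component. So $f(k)=k$ for almost all $k$, and we let $\theta(k,i)$ be the second component of $e_k(i,0)$.

\smallskip\noindent
In general there are at most $\cc$ values, so we may assume $x^c(k)\in2^\omega$. For $b\in\omega^\omega$, apply $(*_1)$ to the truncations $x^c(k)\rs b(k)$. We get $\theta_b$, and may assume $\theta_b(k,i)\in2^{b(k)}$. On $A_b=\{(k,i,j)\mid i,j<b(k)\}$ define $f_b(k,i,j)=\theta_b(k,i)(j)$.
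\step{2}{The family $(f_b)_b$ is coherent.}
\why{2} If $f_b$ and $f_{b'}$ differ at infinitely many points, then they differ at points $(k,c(k),j_k)$ for some $c$ and infinitely many $k$. But for almost all such $k$ both values equal $x^c(k)(j_k)$.

\smallskip\noindent
The sets $A_b$ are cofinal among the subsets of $\omega\times(\omega\times\omega)$ with finite sections. By Fact~\ref{fact:OCA}(1) there are $\theta(k,i)\in2^\omega$ such that, for each $b$, we have $\theta(k,i)(j)=f_b(k,i,j)$ at almost all points of $A_b$. Suppose $x^c(k)\neq\theta(k,c(k))$ for infinitely many $k$. For these $k$, take $b(k)$ larger than both $c(k)$ and the first place of disagreement. This contradicts the choice of $\theta_b$.
\end{proof}

\subsection{The product of the localizations}

\begin{theorem}\label{thm:product}
Assume $(\mathrm U)$, which holds in the situations of Propositions~\ref{prop:cohen} and~\ref{prop:OCA}. Then:
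\begin{enumerate}[(1), leftmargin=*]
\item $P_\omega$ is a $B_1$-group;
\item $\prod_p\Z_{(p)}$ is a $B_1$-group with a pure subgroup of rank two which is not Butler;
\item a countable torsion-free group embeds purely in a $B_1$-group if and only if it is locally completely decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
We show (1). Let $\varphi:P_\omega\to\hT/T$ be admissible, and choose $x^g\in\varphi(g)$ for each $g$. If $g(p)=g'(p)$, then $h_p(g-g')=\infty$. Hence $x^g(p)=x^{g'}(p)$ for almost all such $p$. Identify $\Pi$ and each $\Z_{(p)}^{(\omega)}$ with $\omega$. Then $(\mathrm U)$ gives functions $\theta_p$ on $\Z_{(p)}^{(\omega)}$ such that, for every $g$, we have $x^g(p)=\theta_p(g(p))$ for almost all $p$. Replacing irrelevant values by $0$, we may assume that $\theta_p$ maps into $T_p$.

Suppose infinitely many $\theta_p$ are not additive. Collecting witnesses, we get $g,g'\in P_\omega$ with $x^{g+g'}\neq^*x^g+x^{g'}$, which is impossible. So we may replace the finitely many non-additive $\theta_p$ by $0$. Now $g\mapsto(\theta_p(g(p)))_p$ is a lift of $\varphi$, and Lemma~\ref{lem:lift} applies.

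We show (2). The group $P_1=\prod_p\Z_{(p)}$ is a direct summand of $P_\omega$. Let $e=(1)_p$ and $d=(p)_p$. For a prime $q$, the element $d-qe$ has infinite height at $q$ and at no other prime. Thus $\langle e,d\rangle_*$ has infinite typeset, and by Fact~\ref{fact:butler}(1) it is not Butler.

We show (3). Necessity follows from Lemma~\ref{lem:local} and Remark~\ref{rem:local}(1). Conversely, let $H=D\oplus H'$ be countable and locally completely decomposable, with $D$ divisible and $H'$ reduced. By Remark~\ref{rem:local}(2), $H$ embeds purely in the $B_1$-group $D\oplus P_\omega$.
\end{proof}

\section{Subgroups of completely decomposable groups}

In this section we prove Theorem~\ref{intro:corank}. We attach a group to a family of sets of primes, and then find families on which every coherent family is trivial.

\subsection{The groups}

\begin{definition}
Let $\mathcal A$ be a family of subsets of $\Pi$ containing all singletons. For $A\in\mathcal A$, let $R_A\leq\Q$ be generated by $1$ and the $1/p$ with $p\in A$. With independent symbols $u_A$, put
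\[
\textstyle G_{\mathcal A}=\big\{\sum_Ar_Au_A\in\bigoplus_{A\in\mathcal A}R_Au_A\ \big|\ \sum_Ar_A\in\Z\big\}.
\]
\end{definition}

When $\mathcal A$ consists of the singletons and Cohen generic sets, this is the group of Shelah and Str\"ungmann \cite{SS}. Items (2) and (3) below state, for arbitrary $\mathcal A$, the criteria behind their example.

\begin{lemma}\label{lem:GA}\
\begin{enumerate}[(1), leftmargin=*]
\item $G_{\mathcal A}$ has cardinality $|\mathcal A|$ and is isomorphic to a pure subgroup of corank one in a completely decomposable group. In particular, it is finitely Butler.
\item If every coherent family on $\mathcal A$ is trivial, then $G_{\mathcal A}$ is a $B_1$-group.
\item If the ideal generated by $\mathcal A$ is not countably generated, then $G_{\mathcal A}$ is not a $B_2$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=G_{\mathcal A}$. For (1), note that $G$ is isomorphic to the kernel of the summation map $\Z\oplus\bigoplus_AR_A\to\Q$.

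We show (2). The module $G_{(p)}$ is free, with basis
\[
u_{\{p\}},\qquad u_A\ \ (p\notin A),\qquad (u_A-u_{\{p\}})/p\ \ (p\in A\neq\{p\}).
\]
Let $\varphi:G\to\hT/T$ be admissible, and choose $x_A\in\varphi(u_A)$. Every $p\in A\cap B$ divides $u_A-u_B$, so the functions $f_A(p)=x_A(p)+pT_p$, for $p\in A$, form a coherent family. Let $f$ trivialize it, where we may assume $f(p)\in T_p/pT_p$. After changing finitely many coordinates of each $x_A$, we have $x_A(p)\in f(p)$ for all $p\in A$. Then $x_A(p)-x_{\{p\}}(p)\in pT_p$ whenever $p\in A$. Using the basis above, we obtain $\theta_p:G\to T_p$ with $\theta_p(u_A)=x_A(p)$ for all $A$. The $u_A$ span $G\otimes\Q$ and $\hT/T$ is torsion-free, so $(\theta_p)_p$ lifts $\varphi$. Now apply Lemma~\ref{lem:lift}.

We show (3). Suppose $G$ is a $B_2$-group. By Fact~\ref{fact:butler}(3) and a closure argument of length $\omega$, there is a countable $\mathcal J\subseteq\mathcal A$, containing the singletons, such that $H=G\cap\bigoplus_{B\in\mathcal J}\Q u_B$ is decent. Choose $A\in\mathcal A$ not covered by finitely many members of $\mathcal J$. Choose a pure subgroup $K=H+R_1+\dots+R_k$ containing $u_A$, with the $R_i$ of rank one.

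Only finitely many $u_B$ with $B\in\mathcal J$ occur in elements of the $R_i$. Pick $p\in A$ outside all these sets $B$. Let $\chi:G\to\Q$ add up the coefficients of those $u_B$ for which $p\in B\in\mathcal J$. Then $\chi(R_i)=0$. Also $\chi(H)\subseteq\Z_{(p)}$, because the sum of all coefficients is an integer and $R_B\subseteq\Z_{(p)}$ when $p\notin B$. So $\chi(K)\subseteq\Z_{(p)}$. But by purity $K$ contains $(u_A-u_{\{p\}})/p$, on which $\chi$ takes the value $-1/p$.
\end{proof}

\subsection{The families}

The next proposition is related to the existence of $u\in\omega^*$ with $\omega^*\setminus\{u\}$ $C^*$-embedded in $\omega^*$, which van Douwen, Kunen and van Mill \cite{DKM} proved consistent. Our proof is by counting.

\begin{proposition}\label{prop:count}
If $2^{\pp}<2^{\cc}$, then there is a nonprincipal maximal ideal $\mathcal I$ on $\Pi$ on which every coherent family is trivial.
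\end{proposition}
\begin{proof}
Identify $\Pi$ with $X=\{(n,s)\mid n<\omega,\ s\subseteq\{0,1\}^n\}$. Let $\mathcal F$ be a filter base of infinite subsets of $\omega$, of size $\pp$, with no infinite pseudo-intersection. Let $\mathcal A_0$ consist of the sets $\{(n,s)\in X\mid n\notin F\}$ for $F\in\mathcal F$.
\step{1}{Every infinite $Y\subseteq X$ has infinite intersection with a member of $\mathcal A_0$.}
\why{1} The projection of $Y$ to $\omega$ is infinite, so it is not a pseudo-intersection of $\mathcal F$.
\step{2}{There are $2^{\cc}$ nonprincipal maximal ideals containing $\mathcal A_0$.}
\why{2} For $r\in2^\omega$ let $Y_r=\{(n,s)\mid r\rs n\in s\}$. Take finitely many distinct $r$, and for each of them either $Y_r$ or its complement. The intersection of these sets has a point over every sufficiently large $n$. So any choice of $Y_r$ or $X\setminus Y_r$, for all $r\in2^\omega$, extends to a nonprincipal ultrafilter disjoint from $\mathcal A_0$.

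\smallskip\noindent
For a coherent family $\bar f$ on $\mathcal A_0$, let $\mathrm{Triv}(\bar f)$ be the set of all $B\subseteq X$ on which some function almost agrees with $f_A$ on $A\cap B$, for every $A\in\mathcal A_0$. This is an ideal. If $\bar f$ is nontrivial, it is proper, and so it includes at most one maximal ideal. There are at most $2^{\pp}$ coherent families on $\mathcal A_0$ with values in $\pp$. By $(*_2)$ we can choose a nonprincipal maximal ideal $\mathcal I\supseteq\mathcal A_0$ which is not included in $\mathrm{Triv}(\bar f)$ for any nontrivial such $\bar f$.
\step{3}{Every coherent family $(f_B\mid B\in\mathcal I)$ is trivial.}
\why{3} Its restriction $\bar f$ to $\mathcal A_0$ takes at most $\pp$ values, so after renaming they lie in $\pp$. The functions $f_B$ witness $\mathcal I\subseteq\mathrm{Triv}(\bar f)$. Hence $\bar f$ is trivialized by some $f$. For $B\in\mathcal I$, the set where $f$ and $f_B$ differ has finite intersection with every member of $\mathcal A_0$. By $(*_1)$ it is finite.
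\end{proof}

For two-valued functions, the next proposition is Kunen's theorem that $\MA_{\aleph_2}$ rules out $(\omega_2,\omega_2)$-gaps (see \cite{Baumgartner}). We follow that argument, after reducing the set of values.

\begin{proposition}\label{prop:MA}
Assume $\MA_{\aleph_2}$, and let $(A_\alpha\mid\alpha<\omega_2)$ be a $\subseteq^*$-increasing sequence of subsets of $\omega$. Then every coherent family $(f_\alpha)$ on the $A_\alpha$ is trivial.
\end{proposition}
\begin{proof}
Viewed as graphs, the $f_\alpha$ form a $\subseteq^*$-increasing sequence of countable sets.
\step{1}{Some countable set almost contains every $f_\alpha$.}
\why{1} Otherwise choose $\alpha_\xi$, for $\xi<\omega_1$, with $f_{\alpha_\xi}\setminus\bigcup_{\eta<\xi}f_{\alpha_\eta}$ infinite. If $\beta$ is above all $\alpha_\xi$, the countable set $f_\beta$ meets each of these $\aleph_1$ disjoint sets, which is absurd.

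\smallskip\noindent
So after finite changes all values lie in a countable set $Y$. Consider the pairs $(s,F)$, where $s\in Y^n$ for some $n$, the set $F\subseteq\omega_2$ is finite, and $\bigcup_{\alpha\in F}f_\alpha\rs[n,\omega)$ is a function. Let $(s',F')\leq(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and $s'\setminus s$ is compatible with $f_\alpha$ for all $\alpha\in F$.
\step{2}{This poset is ccc.}
\why{2} Let $(s,F_\xi)$, $\xi<\omega_1$, be conditions with the same $s\in Y^n$, and take $\beta$ above all the $F_\xi$. For each $\xi$ there is $m\geq n$ with $f_\alpha\rs[m,\omega)\subseteq f_\beta$ for all $\alpha\in F_\xi$. Two indices $\xi\neq\eta$ have the same $m$ and the same finite function $\bigcup_{\alpha\in F_\xi}f_\alpha\rs[n,m)$. Then $(s,F_\xi\cup F_\eta)$ is a common extension.

\smallskip\noindent
Any condition can be lengthened, and by coherence any given $\alpha$ can then be added to $F$. A filter meeting these $\aleph_2$ dense sets yields a trivialization.
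\end{proof}

\begin{theorem}\label{thm:corank}
If $2^{\pp}<2^{\cc}$ (resp.\ if $\MA_{\aleph_2}$ holds), then some $G_{\mathcal A}$ of cardinality $\cc$ (resp.\ $\aleph_2$) is a $B_1$-group and not a $B_2$-group.
\end{theorem}
\begin{proof}
In the first case let $\mathcal A$ be the ideal of Proposition~\ref{prop:count}. In the second case there is a strictly $\subseteq^*$-increasing $\omega_2$-sequence of subsets of $\Pi$. Let $\mathcal A$ consist of its terms and the singletons, and use Proposition~\ref{prop:MA}. In neither case is the ideal generated by $\mathcal A$ countably generated, so Lemma~\ref{lem:GA} applies.
\end{proof}

\section{\texorpdfstring{$B_1$-groups of cardinality $\aleph_2$ without $\CH$}{B1-groups of cardinality aleph 2 without CH}}

In this section we prove the following theorem.

\begin{theorem}\label{thm:model}
Assume $\GCH$. There is a ccc forcing extension in which $2^{\aleph_0}=\aleph_2$ and every $B_1$-group of cardinality at most $\aleph_2$ is a $B_2$-group.
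\end{theorem}

We force a tree of cocycles such that every group of cardinality $\aleph_2$ can be enumerated along a branch. The cocycle on that branch is generic at each step, so it can have a lift only if the group has an $\aleph_0$-prebalanced chain.

\begin{context}
The ground model $V$ satisfies $\GCH$. We put $L_p=\Z_{(p)}^{(\omega_2)}$ and $T_p=\bigoplus_{k\geq1}\Z/p^k\Z$. We write $P$ for $\prod_pL_p$ as computed in the model at hand. Cocycles are families in $P\times\hT$. Smaller conditions are stronger.
\end{context}

\subsection{The iteration}

\begin{definition}\label{def:step}
Let $(g_\tau,x_\tau)_{\tau\in C}$ be a cocycle and $g\in P$. The poset $\SSS(C,g)$ consists of the quadruples $(s,n,F,N)$ such that:
\begin{enumerate}[(1), leftmargin=*]
\item $2\leq N<n<\omega$ and $s\in\prod_{p<n}T_p$;
\item $F\subseteq C$ is finite, and $F(p)$ is $N^2$-good for all $p\geq n$ (cf.~\ref{def:good}).
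\end{enumerate}
We let $(s',n',F',N')\leq(s,n,F,N)$ if $s'\supseteq s$, $n'\geq n$, $F'\supseteq F$, $N'\geq N$, and $F(p)\cup\{(g(p),s'(p))\}$ is $N$-good whenever $n\leq p<n'$.
\end{definition}

\begin{remark}\label{rem:step}
Let $(s,n,F,N)$ be a condition.
\begin{enumerate}[(1), leftmargin=*]
\item By Lemma~\ref{lem:extend}, it has an extension $(s',n',F,N)$ for every $n'\geq n$. Given a finite $F'$ with $F\subseteq F'\subseteq C$ and $N'\geq N$, the quadruple $(s',n',F',N')$ is also an extension once $n'$ is large enough.
\item Let $x\in\hT$ be the union of the first components of the generic filter. The condition forces that $F(p)\cup\{(g(p),x(p))\}$ is $N$-good for all $p\geq n$. By (1), adding $(g,x)$ to the given family yields a cocycle.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{cocycle iteration} is a finite support iteration $(\PP_\sigma\mid\sigma\leq\omega_2)$ of the following form, where $V_\sigma$ denotes the extension by $\PP_\sigma$. At stage $\sigma$ we are given $\PP_\sigma$-names for a set $C_\sigma\subseteq\sigma$ and an element $g_\sigma\in P$, and it is forced that
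\begin{equation}\label{eq:tree}
C_\tau=C_\sigma\cap\tau\quad\text{for every }\tau\in C_\sigma.
\end{equation}
We force with $\SSS(C_\sigma,g_\sigma)$, computed from $(g_\tau,x_\tau)_{\tau\in C_\sigma}$, and call the generic element $x_\sigma$.
\end{definition}

This makes sense by induction. By \eqref{eq:tree}, a finite subset of $C_\sigma$ with largest element $\tau$ lies in $C_\tau\cup\{\tau\}$. So $(g_\tau,x_\tau)_{\tau\in C_\sigma}$ is a cocycle by Remark~\ref{rem:step}(2). We view conditions of $\PP_\delta$ as functions with finite domain.

\subsection{The chain condition}

Fix a cocycle iteration. We do not try to give all coordinates of a condition the same length, because deciding $g_\sigma(p)$ may lengthen the earlier coordinates. We use the following conditions instead.

\begin{definition}\label{def:det}
Let $k<\omega$. A condition $q\in\PP_\delta$ with domain $D$ is \emph{$k$-determined} if the following hold for each $\sigma\in D$, where $m_\sigma=|\{\rho\in D\mid\rho\geq\sigma\}|$.
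\begin{enumerate}[(a), leftmargin=*]
\item $q\rs\sigma$ decides $q(\sigma)$, say as $(s_\sigma,n_\sigma,F_\sigma,N_\sigma)$. For each $p<n_\sigma$ it decides $g_\sigma(p)$, say as $v_\sigma(p)\in L_p$.
\item $F_\sigma\subseteq D$. If $F_\sigma\neq\emptyset$ and $\sigma^-=\max F_\sigma$, then $n_{\sigma^-}\geq n_\sigma$, $N_{\sigma^-}\geq N_\sigma$, and $F_\sigma\setminus\{\sigma^-\}\subseteq F_{\sigma^-}$.
\item Let $K_\sigma=N_\sigma^{4^{k+m_\sigma}}$. Then $n_\sigma>K_\sigma$, and $q\rs\sigma$ forces that $F_\sigma(p)$ is $K_\sigma$-good for all $p\geq n_\sigma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
For all $\delta\leq\omega_2$ and $k<\omega$, the $k$-determined conditions are dense in $\PP_\delta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, for all $k$ at once. Supports are finite, so we only need to treat $q\in\PP_{\sigma+1}$ with $\sigma\in\mathrm{dom}(q)$.

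Extend $q\rs\sigma$ to decide $q(\sigma)=(s,n,F,N)$, and put $K=N^{4^{k+1}}$. By Remark~\ref{rem:step}(1) we find a further extension $r\in\PP_\sigma$, a number $n'>K$ and a sequence $s'$ such that $r$ forces two things: $(s',n',F,N)$ extends $q(\sigma)$, and $F(p)$ is $K$-good for all $p\geq n'$. We may assume that $r$ decides $g_\sigma(p)$ for all $p<n'$.

Suppose $F\neq\emptyset$ and let $\tau=\max F$. By \eqref{eq:tree}, $r$ forces $F\setminus\{\tau\}\subseteq C_\tau$. This is a statement about $V_\tau$, so $r\rs\tau$ already forces it. By Remark~\ref{rem:step}(1) we can strengthen $r$ at $\tau$, so that $r(\tau)$ is forced to have second entry at least $n'$, third entry including $F\setminus\{\tau\}$, and fourth entry at least $N$. These properties persist under extension.

Finally, by induction take a $(k+1)$-determined $r'\leq r$ in $\PP_\sigma$. Adding $(s',n',F,N)$ at $\sigma$ gives a $k$-determined extension of $q$.
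\end{proof}

\begin{proposition}\label{prop:ccc}
Each $\PP_\delta$ is ccc and has a dense subset of size at most $\aleph_2$.
\end{proposition}
\begin{proof}
The second assertion follows from Lemma~\ref{lem:dense}. For the first, consider uncountably many $0$-determined conditions. To each of them attach the finite set $U\subseteq\omega_2$ of coordinates occurring in its vectors $v_\sigma(p)$. By the $\Delta$-system lemma and counting, we find two of them, $q$ and $q'$, with domains $D,D'$ and attached sets $U,U'$, and order isomorphisms $\iota:D\to D'$ and $\jmath:U\to U'$ such that:
\begin{enumerate}[(i), leftmargin=*]
\item $\iota$ is the identity on $D\cap D'$, and $\jmath$ is the identity on $U\cap U'$;
\item for $\sigma\in D$, the condition $q'$ decides its entry at $\iota\sigma$ as $(s_\sigma,n_\sigma,\iota[F_\sigma],N_\sigma)$;
\item for $\sigma\in D$ and $p<n_\sigma$, it decides $g_{\iota\sigma}(p)$ as the vector $\jmath v_\sigma(p)$ obtained by renaming coordinates.
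\end{enumerate}
Thus $s_\sigma$, $n_\sigma$ and $N_\sigma$ are unambiguously defined for $\sigma\in E=D\cup D'$. Let $M=\max_{\sigma\in E}N_\sigma$, and put
\[
N^*_\sigma=M^{2^{|\{\rho\in E\,\mid\,\rho\geq\sigma\}|}}\qquad(\sigma\in E).
\]
Fix $n^*$ larger than all $n_\sigma$ and all $N_\sigma^*$. We shall extend every $s_\sigma$, by names, to the primes below $n^*$.

Fix a prime $p<n^*$, and call $\sigma\in E$ \emph{open} if $n_\sigma\leq p$. For open $\sigma\in D$ define $b(\sigma)\in D$ by recursion. If $F_\sigma\neq\emptyset$ and $\sigma^-$ is open, let $b(\sigma)=b(\sigma^-)$. Otherwise let $b(\sigma)=\sigma$. Put $b(\iota\sigma)=b(\sigma)$, which is consistent by (i).
\step{1}{Let $\sigma\in D$ be open and $\tau=b(\sigma)$. Then $\tau\leq\sigma$ is open, $N_\sigma\leq N_\tau$, and no element of $F_\tau$ is open. Each $\rho\in F_\sigma$ either belongs to $F_\tau$, or is open with $b(\rho)=\tau$.}
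\why{1} By \ref{def:det}(b) and induction, $n_\rho\geq n_{\tau^-}$ for all $\rho\in F_\tau$. So no element of $F_\tau$ is open. The rest follows by induction on $\sigma$, using \ref{def:det}(b) and in particular $F_\sigma\subseteq\{\sigma^-\}\cup F_{\sigma^-}$.
\step{2}{For each value $\tau$ of $b$, the following set, which belongs to $V$, is $K_\tau$-good:
\[
\Psi_\tau=\{(v_\rho(p),s_\rho(p))\mid\rho\in F_\tau\}\cup\{(\jmath v_\rho(p),s_\rho(p))\mid\rho\in F_\tau\}.
\]}
\why{2} The set is defined, by $(*_1)$. The condition $q$ forces that its first half is $F_\tau(p)$, so that half is $K_\tau$-good by \ref{def:det}(c). Consider the endomorphism of $L_p$ which sends the basis vector with index $\jmath\xi$ to the one with index $\xi$, for $\xi\in U$, and fixes all other basis vectors. By (i), it sends both $v_\rho(p)$ and $\jmath v_\rho(p)$ to $v_\rho(p)$. Hence, for all integers $a_\rho,a'_\rho$,
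\[
\textstyle h_p\big(\sum a_\rho v_\rho(p)+\sum a'_\rho\,\jmath v_\rho(p)\big)\leq h_p\big(\sum(a_\rho+a'_\rho)v_\rho(p)\big).
\]
Since $\sum|a_\rho+a'_\rho|\leq\sum|a_\rho|+\sum|a'_\rho|$, the claim follows.
\step{3}{For open $\sigma\in E$ there are $\PP_\sigma$-names $t^p_\sigma$ for elements of $T_p$ such that, with $\tau=b(\sigma)$, the following set is forced to be $N_\tau$-good:
\[
\Psi_\tau\cup\{(g_\rho(p),t^p_\rho)\mid\rho\in E\text{ open},\ b(\rho)=\tau,\ \rho\leq\sigma\}.
\]}
\why{3} Fix $\tau$. At most $2m_\tau$ open elements $\rho\in E$ have $b(\rho)=\tau$. Start with $\Psi_\tau$ and add their vectors $g_\rho(p)$ in increasing order of $\rho$, using Lemma~\ref{lem:extend} each time. The lemma applies because $p\geq n_\tau>K_\tau=N_\tau^{2^{2m_\tau}}$. After $j$ steps the set is $N_\tau^{2^{2m_\tau-j}}$-good. The choice at $\sigma$ involves only the $g_\rho(p)$ with $\rho\leq\sigma$, so it can be made in $V_\sigma$.

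\smallskip\noindent
Having done this for each $p<n^*$, define $q^*$ with domain $E$ by
\[
q^*(\sigma)=(s^*_\sigma,\ n^*,\ E\cap C_\sigma,\ N^*_\sigma),\qquad
s^*_\sigma(p)=\begin{cases}s_\sigma(p)&\text{if }p<n_\sigma,\\ t^p_\sigma&\text{if }n_\sigma\leq p<n^*.\end{cases}
\]
Here $s^*_\sigma$ and $E\cap C_\sigma$ are $\PP_\sigma$-names.
\step{4}{$q^*$ is a condition which extends $q$ and $q'$.}
\why{4} Let $\sigma\in E$, and assume inductively that $q^*\rs\sigma$ is a condition extending $q\rs\sigma$ and $q'\rs\sigma$. Work in an extension $V_\sigma$ whose generic filter contains it.

We first check that $q^*(\sigma)\in\SSS(C_\sigma,g_\sigma)$. This is clear if $E\cap C_\sigma$ is empty. Otherwise let $\rho$ be its largest element, so that $E\cap C_\sigma=(E\cap C_\rho)\cup\{\rho\}$ by \eqref{eq:tree}. By Remark~\ref{rem:step}(2) applied to $q^*(\rho)$, the set $(E\cap C_\sigma)(p)$ is $N^*_\rho$-good for all $p\geq n^*$. Since $N^*_\rho\geq(N^*_\sigma)^2$, this suffices.

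Next suppose $\sigma\in D$. We have $F_\sigma\subseteq E\cap C_\sigma$ and $N_\sigma\leq N^*_\sigma$. To get $q^*(\sigma)\leq q(\sigma)$, it remains to see that $F_\sigma(p)\cup\{(g_\sigma(p),t^p_\sigma)\}$ is $N_\sigma$-good for $n_\sigma\leq p<n^*$. Fix such a $p$, and let $\tau=b(\sigma)$ and $\rho\in F_\sigma$. If $\rho\in F_\tau$, then $(g_\rho(p),x_\rho(p))=(v_\rho(p),s_\rho(p))\in\Psi_\tau$. If not, then $\rho$ is open with $b(\rho)=\tau$ by $(*_1)$, and $x_\rho(p)=t^p_\rho$. So our set is included in the set of $(*_3)$, and $N_\sigma\leq N_\tau$.

If $\sigma\in D'$, the same argument gives $q^*(\sigma)\leq q'(\sigma)$, using (ii), (iii) and the second half of $\Psi_\tau$. This proves $(*_4)$, so $q$ and $q'$ are compatible.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:model}}

We first isolate the algebraic property that genericity will provide.

\begin{definition}
Let $H$ be pure in $G$. We say that $g\in G$ is \emph{tight over $H$} if there is a finite nonempty set $Y\subseteq\{ag-f\mid0\neq a\in\Z,\ f\in H\}$ such that, for almost all $p$,
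\[
\sup_{f\in H}h_p(g-f)\leq\max_{y\in Y}h_p(y).
\]
We say that $H$ is \emph{tight} if every element of $G$ is tight over $H$. For example, $0$ is tight.
\end{definition}

\begin{lemma}\label{lem:tight}
Let the torsion-free group $G$ be the union of a continuous well-ordered chain of tight subgroups of cardinality at most $\aleph_1$. Then $G$ has an $\aleph_0$-prebalanced chain.
\end{lemma}
\begin{proof}
We may assume that the chain starts with $0$. Refine each step $H\leq H'$ by enumerating $H'$ in order type at most $\omega_1$, adjoining initial segments to $H$, and taking pure hulls. Delete repetitions. The factors now have rank one, and each member $K\neq G$ of the new chain contains a tight $H$ with $K/H$ countable. We show that such a $K$ is $\aleph_0$-prebalanced.

Let $g\in G\setminus K$, and let $c$ range over a set of representatives of $K/H$. Let $Y_c$ witness that $g-c$ is tight over $H$. For each of the finitely many exceptional primes $p$, add to $Y_c$ an element of $g-c+H$ of infinite $p$-height, if there is one. Now the type of every element of $g-c+H$ is at most the join of the types of the elements of $Y_c$. So $\bigcup_cY_c$ is as required in Definition~\ref{def:decent}(2).
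\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Proposition~\ref{prop:ccc} and $\GCH$, at each stage $\beta<\omega_2$ of a cocycle iteration there are at most $\aleph_2$ nice names for pairs $(C,g)$ with $C\subseteq\beta$ and $g\in P$. By the usual bookkeeping we consider each such name at cofinally many stages $\sigma\geq\beta$. We let $(C_\sigma,g_\sigma)$ be its value if this satisfies \eqref{eq:tree}, and $(\emptyset,0)$ otherwise.

Let $W$ be the final extension. Cardinals are preserved, and $2^{\aleph_0}\leq\aleph_2$ by counting names. Equality holds because Cohen reals are added at cofinally many stages. Every bounded subset of $\omega_2$ and every element of $P$ in $W$ lies in some $V_\beta$ with $\beta<\omega_2$.

Work in $W$, and let $G$ be a $B_1$-group with $|G|\leq\aleph_2$. Splitting off the divisible part, we may assume that $G$ is reduced. By Lemma~\ref{lem:local} and Remark~\ref{rem:local}(2), we may then assume that $G$ is a pure subgroup of $P$.

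Fix a surjection $e:\omega_2\to G$. We define $y_\alpha\in G$ for $\alpha<\omega_2$ by recursion, writing $H_\alpha=\langle y_i\mid i<\alpha\rangle_*$. Put $y_{i+1}=e(i)$. If $\alpha$ is not a successor, let $y_\alpha$ be an element which is not tight over $H_\alpha$ if there is one, and $0$ otherwise. The $H_\alpha$ form a continuous chain with union $G$, and $|H_\alpha|\leq\aleph_1$.
\step{1}{There is a strictly increasing sequence $(\sigma(\alpha)\mid\alpha<\omega_2)$ with $g_{\sigma(\alpha)}=y_\alpha$ and $C_{\sigma(\alpha)}=\{\sigma(i)\mid i<\alpha\}$.}
\why{1} Given $\sigma(i)$ for $i<\alpha$, the pair $(\{\sigma(i)\mid i<\alpha\},y_\alpha)$ lies in some $V_\beta$ and satisfies \eqref{eq:tree}. So it is used at cofinally many stages.
\step{2}{There is a homomorphism $\theta:G\to\hT$ with $\theta(y_\alpha)=^*x_{\sigma(\alpha)}$ for all $\alpha$.}
\why{2} The family $(y_\alpha,x_{\sigma(\alpha)})_{\alpha<\omega_2}$ is a cocycle, since each of its proper initial segments is. Apply Remark~\ref{rem:cocycle} and Lemma~\ref{lem:lift}.
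\step{3}{There is a club $Z\subseteq\omega_2$ of limit ordinals such that $\theta\rs H_\alpha\in V_\alpha$ for all $\alpha\in Z$.}
\why{3} The elements $e(i)$ and $\theta(e(i))$ are countable sequences of objects of $V$. Fix in $V$ a sequence of nice names for them. By the chain condition, for club many $\alpha$ all the names with $i<\alpha$ are $\PP_\alpha$-names. For these $\alpha$ we have $\theta\rs e[\alpha]\in V_\alpha$. Moreover, $H_\alpha=e[\alpha]$ for club many $\alpha$.
\step{4}{If $\alpha\in Z$, then $H_\alpha$ is tight.}
\why{4} Suppose not, so that $y_\alpha$ is not tight over $H_\alpha$. Let $\sigma=\sigma(\alpha)\geq\alpha$. The model $V_\sigma$ contains $y_\alpha$, $H_\alpha$ and $\theta\rs H_\alpha$. It computes heights correctly, because $G$ is pure in $P$.

Let $(s,n,F,N)\in\SSS(C_\sigma,y_\alpha)$. The set
\[
\textstyle Y=\big\{ay_\alpha+\sum_{\tau\in F}a_\tau g_\tau\ \big|\ a\neq0,\ |a|+\sum|a_\tau|\leq N\big\}
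\]
is finite, and $g_\tau\in H_\alpha$ for $\tau\in F$. So there are arbitrarily large primes $p\geq n$ for which some $f\in H_\alpha$ satisfies
\[
h_p(y_\alpha-f)>m,\qquad\text{where }m=\max_{y\in Y}h_p(y).
\]
In particular $m$ is finite. By Lemma~\ref{lem:extend}, the values that an extension of the condition may assign to $x_\sigma(p)$ include a whole coset of $p^mT_p$. As $p^mT_p\neq p^{m+1}T_p$, one of these values lies outside $\theta(f)(p)+p^{m+1}T_p$.

Since $x_\sigma$ is generic over $V_\sigma$, there are therefore infinitely many $p$ for which some $f\in H_\alpha$ and $m<\omega$ satisfy
\[
y_\alpha-f\in p^{m+1}G\qquad\text{and}\qquad x_\sigma(p)-\theta(f)(p)\notin p^{m+1}T_p.
\]
As $\theta$ is a homomorphism, $x_\sigma(p)\neq\theta(y_\alpha)(p)$ for all these $p$. This contradicts $(*_2)$.

\smallskip\noindent
By $(*_4)$ and Lemma~\ref{lem:tight}, $G$ has an $\aleph_0$-prebalanced chain. By Fact~\ref{fact:butler}(4), it is a $B_2$-group.
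\end{proof}

The proof uses a new generic real for each element of the group, so it does not reach groups of cardinality above the continuum. We end with the question this leaves.

\begin{question}\label{q:end}
Is it consistent with the failure of $\CH$ that every $B_1$-group, of any cardinality, is a $B_2$-group?
\end{question}

By Theorems~\ref{thm:product} and~\ref{thm:corank}, such a model must satisfy $2^{\pp}=2^{\cc}$, and both $\MA_{\aleph_2}$ and $\OCA+\MA_{\aleph_1}$ must fail in it.

\end{document}
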